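\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sumi}{\sum_{i=1}^n}
\newcommand{\sumj}{\sum_{j=1}^n}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\def\bib{\par\noindent\hangindent=0.5cm\hangafter=1}

\begin{document}

\title{\bf Bootstrap of residual processes in regression:\\ a direct proof without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the location model $Y=m(X)+\eps$, the law of the empirical process of residuals can be approximated by resampling the residuals without smoothing them. Neumeyer and Van Keilegom proved this by comparison with a smooth bootstrap. We give a short, self-contained proof. It rests on one limit theorem for the residuals of a linear smoother, in which the error distribution may be discrete. We apply this theorem once to the data and once to the bootstrap sample. It is proved by leaving out random groups of observations, and it needs neither auxiliary smoothing nor entropy bounds for function classes. The argument covers kernel regression and linear models at the same time, under weaker assumptions than before.
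\end{abstract}

\noindent{\bf Key words:} Cross-fitting, empirical distribution function, linear smoother, nonparametric regression, residual bootstrap.

\section{Introduction}

Let a response $Y$ and a covariate $X$ be related by
\begin{equation}\label{model}
Y=m(X)+\eps,
\end{equation}
where $\eps$ has mean zero, is independent of $X$, and has an unknown distribution function $F$ with density $f$. Once $m$ has been estimated, the empirical distribution of the residuals estimates $F$. Limit theory for this estimator goes back to Durbin (1973). See Koul (2002) for linear models, and Akritas and Van Keilegom (2001) for nonparametric regression. The limit process depends on $F$ and $f$, so tests based on it are usually calibrated by the bootstrap.

Koul and Lahiri (1994) and Neumeyer (2009) justified a bootstrap that draws from a smoothed residual distribution. Neumeyer and Van Keilegom (2019) then showed that the smoothing can be dropped. We refer to their paper as NVK and follow the numbering of its 2017 arXiv version. Theirs is the only proof we know. It couples the ordinary bootstrap with a smooth one, which requires an auxiliary kernel and bandwidth. It places the estimated functions in H\"older classes and uses bracketing to control an empirical process with four indices. It then adapts the proofs of the two earlier bootstrap theorems, separately for the two models, and uses known expansions of the original residual process.

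The proof below uses none of these results. We prove one limit theorem (Lemma \ref{lem-main}) for errors drawn from any distribution whose increments over short intervals match those of $F$ up to $o(n^{-1/2})$. Applied to $F$ itself, the theorem shows that the residual distribution has this property. It can therefore be applied again, to the bootstrap. The outside tools are symmetrization, Bernstein's inequality, Lyapunov's central limit theorem and Donsker's theorem for uniform variables.

Several of the ideas have a history. The property just described plays the role of Lemma A.3 in NVK, which says that the residual distribution is within $o_P(n^{-1/2})$ of its smoothed version. Deducing bootstrap consistency from a limit theorem along sequences of distributions is classical (Bickel and Freedman (1981), Beran (1984)). So is the use of sample splitting to avoid entropy conditions (Bickel (1982), Schick (1986), Chernozhukov et al.\ (2018)). Closest to our method, Chen et al.\ (2022) use leave-one-out stability to obtain stochastic equicontinuity of finite-dimensional moments without actually splitting the sample. We need a bound that is uniform over indicator functions, and we obtain it by leaving out groups whose number grows with $n$. For residual processes with many fitted parameters see Mammen (1996) and Chen and Lockhart (2001). The first rate in our condition (B1) corresponds, up to logarithms, to the condition $p^3/n\to0$ of the latter paper.

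Section 2 treats nonparametric regression, which is the main case, and Section 3 treats the linear model. The Appendix contains the assumptions and all proofs. For finite-sample comparisons of the two bootstraps we refer to NVK.

\section{Nonparametric regression}\label{sec-np}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent observations from (\ref{model}), with $X$ in $[0,1]$. For a kernel $k$ and a bandwidth $h=h_n$, put $k_h=k(\cdot/h)/h$. The Nadaraya--Watson fitted values are
\begin{equation}\label{weights}
\hat m(X_i)=\sumj w_{ij}Y_j,\qquad w_{ij}=\frac{k_h(X_i-X_j)}{\sum_{l=1}^n k_h(X_i-X_l)}.
\end{equation}
Let $\hat\eps_i=Y_i-\hat m(X_i)$, and let $\hat F_{0,n}$ be the empirical distribution function of the centered residuals $\hat\eps_i-n^{-1}\sum_j\hat\eps_j$. Draw $\eps_1^*,\dots,\eps_n^*$ independently from $\hat F_{0,n}$ and set $Y_i^*=\hat m(X_i)+\eps_i^*$. Write $\hat F_{0,n}^*$ for the empirical distribution function of the bootstrap residuals $Y_i^*-\sum_jw_{ij}Y_j^*$.

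For $\mu\in[0,1]$, let $W_\mu$ be the tight centered Gaussian process with covariance
\begin{align}\label{cov}
\mathrm{Cov}\big(W_\mu(x),W_\mu(y)\big)={}&F(x\wedge y)-F(x)F(y)+\mu f(x)f(y)E[\eps^2]\nonumber\\
&+\mu f(x)E[\eps I\{\eps\le y\}]+\mu f(y)E[\eps I\{\eps\le x\}].
\end{align}
The limit of the original residual process is $W_1$, whose covariance is that of $y\mapsto I\{\eps\le y\}+f(y)\eps$. (Formula (2.1) in NVK omits the centering term $-F(x)F(y)$. This is a misprint, since the variance must vanish as $y\to\infty$.) Weak convergence is understood in $\ell^\infty(\R)$. Conditional weak convergence in probability means that the bounded Lipschitz distance between the conditional law and the limit law tends to zero in probability.

The data and the bootstrap sample have the same structure. Let $A=(w_{ij})$. If the response vector is $v+e$, with mean vector $v$ and error vector $e$, then the residual vector is
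\begin{equation}\label{resid}
e-d,\qquad\mbox{where}\quad d=b+Ae,\quad b=Av-v.
\end{equation}
For the data, $v_i=m(X_i)$ and $e_i\sim F$. For the bootstrap, $v_i=\hat m(X_i)$ and $e_i\sim\hat F_{0,n}$.

The difficulty is that the shifts $d_i$ depend on the errors. We split the indices into $K$ groups and delete from $d_i$ the contribution of the group containing $i$. Ignoring logarithms, the deleted part is of order $(Knh)^{-1/2}$, which is $o(n^{-1/2})$ if $K\gg1/h$. Within a group, the remaining shifts are independent of the errors, so an inequality for independent sums applies. Adding the $K$ resulting bounds gives a negligible total if $K\ll(nh)^{1/2}$. Both requirements can be met when $h\gg n^{-1/3}$. This leads to Theorem 2.1 of NVK in the following form.

\begin{Theorem}\label{th-np}
Under {\rm(A1)--(A4)} in Appendix \ref{app-np}, the process $n^{1/2}(\hat F_{0,n}^*-\hat F_{0,n})$ converges weakly to $W_1$, conditionally on the data, in probability.
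\end{Theorem}

Conditions (A1)--(A4) are weaker than those of NVK. A comparison follows their statement.

\section{Linear model}\label{sec-lin}

Now let $Y_{ni}=\bx_{ni}^T\bbeta+\eps_{ni}$, $i=1,\dots,n$, where the $\bx_{ni}^T$ are the rows of a non-random $n\times p$ matrix $\bX_n$ of rank $p$. Least squares gives the fitted values $\sum_jw_{ij}Y_{nj}$, where
\[
A=(w_{ij})=\bX_n(\bX_n^T\bX_n)^{-1}\bX_n^T .
\]
Define the residuals, $\hat F_{0,n}$ and $\hat F_{0,n}^*$ as in Section \ref{sec-np}, using these weights. With $\mathbf m$ and $\bSigma$ from condition (AL1), put $\mu=\mathbf m^T\bSigma^{-1}\mathbf m$.

\begin{Theorem}\label{th-lin}
Assume {\rm(AL1)} and {\rm(AL2)} in Appendix \ref{app-lin}.
\begin{enumerate}[label={\rm(\roman*)}]
\item The process $n^{1/2}(\hat F_{0,n}^*-\hat F_{0,n})$ converges weakly to $W_\mu$, conditionally on the data, in probability.
\item If $\hat F_{0,n}$ is replaced throughout by the empirical distribution function of the uncentered residuals, the same conclusion holds if and only if $\mu\in\{0,1\}$.
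\end{enumerate}
\end{Theorem}

In their Theorem 3.1, NVK take the least squares residuals to be centered already. This is so when the model has an intercept, and then (i) is their statement. Part (ii) shows that without an intercept the centering is needed in general.

\appendix
\section{Proofs}

We write $L=\log n$, and $\bar v$ for the average of the entries of a vector $v$. The letter $C$ denotes constants that do not depend on $n$ and may change from line to line. Inequalities are meant for large $n$.

\subsection{Linear smoothers}

In this subsection $F$ has mean zero, a Lipschitz density $f$, and a finite absolute moment of some order $q>2$. Then $f$ is bounded and $f(\pm\infty)=0$. Since $(f^2)'=2f'f$ almost everywhere,
\begin{equation}\label{fcont}
(f(x)-f(y))^2\le|f(x)^2-f(y)^2|\le C|F(x)-F(y)|.
\end{equation}
Asymptotic equicontinuity will always refer to the semimetric $|F(x)-F(y)|$ on $[-\infty,\infty]$.

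For each $n$ we are given a matrix $A=(w_{ij})\in\R^{n\times n}$, a vector $b\in\R^n$ and a distribution function $G$, all non-random. Let $e_1,\dots,e_n$ be independent with distribution $G$, and put
\[
d=b+Ae,\qquad \hat G(y)=n^{-1}\sumi I\{e_i-d_i\le y\},\qquad c_j=\sumi w_{ij}.
\]
We impose the following conditions.

\begin{enumerate}[label=(\textbf{B\arabic*})]
\item There is a sequence $\omega=\omega_n\ge1/n$ with $\max_{i,j}|w_{ij}|\le\omega$, $\max_i\sum_jw_{ij}^2\le C\omega$,
\[
n^2\omega^3L^4\to0\qquad\mbox{and}\qquad n^{1/2+1/q}\omega L\to0 .
\]
Moreover $\max_j|c_j|\le C$, $\bar c\to\mu$ and $n^{-1}\sum_jc_j^2\to\mu$.
\item $\max_i|b_i|=o(n^{-1/4})$ and $\bar b=o(n^{-1/2})$.
\item $G$ has mean zero, $\int|x|^q\,dG(x)\le C$, $\sup_y|G(y)-F(y)|\to0$, and
\[
\sup_{|x-y|\le n^{-1/4}}\big|(G-F)(x)-(G-F)(y)\big|=o(n^{-1/2}).
\]
\end{enumerate}

The first lemma is a standard maximal inequality (Chernozhukov et al.\ (2015), Lemma 8). We include its proof.

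\begin{Lemma}\label{lem-max}
Let $\xi_1,\dots,\xi_n$ be independent square-integrable random vectors in $\R^N$. Put $s^2=\max_l\sum_jE\xi_{jl}^2$, $M=\max_{j,l}|\xi_{jl}|$ and $\lambda=(8\log 2N)^{1/2}$. Then
\[
E\max_l\Big|\sumj(\xi_{jl}-E\xi_{jl})\Big|\le\lambda s+\lambda^2\|M\|_2 .
\]
\end{Lemma}

\begin{proof}
Let $Q^2=\max_l\sum_j\xi_{jl}^2$. Symmetrization and the sub-Gaussian bound for a maximum of $N$ Rademacher sums show that the left side is at most $\lambda EQ$. The same bound for the squares $\xi_{jl}^2$ gives $EQ^2\le s^2+\lambda E[MQ]\le s^2+\lambda\|M\|_2\|Q\|_2$. Hence $\|Q\|_2\le s+\lambda\|M\|_2$.
\end{proof}

\begin{Lemma}\label{lem-main}
Assume {\rm(B1)--(B3)}. Then
\begin{enumerate}[label={\rm(\alph*)}]
\item $E\max_i|(Ae)_i|\le C(\omega L)^{1/2}$ and $\max_i|d_i|=o_P(n^{-1/4})$;
\item $n^{1/2}(\hat G-G)$ is asymptotically equicontinuous and converges weakly to $W_\mu$.
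\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\|\max_j|e_j|\|_2\le Cn^{1/q}$. Lemma \ref{lem-max} therefore gives
\[
E\max_i|(Ae)_i|\le C(\omega L)^{1/2}+C\omega n^{1/q}L .
\]
The last term is $o(n^{-1/2})$, and $1/n\le\omega L=o(n^{-1/2})$. Together with (B2), this proves (a).

For (b), cut an interval into pieces of length at most $n^{-1/4}$ and apply (B3) to each piece. This shows that
\begin{equation}\label{Glip}
|G(x)-G(y)|\le C|x-y|+o(n^{-1/2})\qquad\mbox{uniformly in }x,y\in\R .
\end{equation}

\smallskip\noindent{\it Step 1: leaving out a group.}
Let $K=\lceil n^{1/2}\omega^{1/4}\rceil$. The quantities $n\omega L/K$ and $KL\omega^{1/2}$ are both at most $2n^{1/2}\omega^{3/4}L$, so by (B1)
\begin{equation}\label{K}
\omega L/K=o(1/n),\qquad KL\omega^{1/2}\to0 .
\end{equation}
Take labels $\pi_1,\dots,\pi_n$ that are independent, uniform on $\{1,\dots,K\}$, and independent of $e$. Write $d_i=a_i+r_i$, where
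\[
a_i=b_i+\sum_{j:\,\pi_j\ne\pi_i}w_{ij}e_j,\qquad r_i=\sum_{j:\,\pi_j=\pi_i}w_{ij}e_j .
\]
Each $r_i$ is one of the $nK$ sums $\sum_jw_{ij}I\{\pi_j=g\}e_j$, indexed by $(i,g)$. These sums have independent centered terms and variances at most $C\omega/K$. By Lemma \ref{lem-max}, $R=\max_i|r_i|$ satisfies
\begin{equation}\label{R}
ER\le C(\omega L/K)^{1/2}+C\omega n^{1/q}L=o(n^{-1/2}).
\end{equation}
Put $\check G(y)=n^{-1}\sum_iI\{e_i\le y+a_i\}$ and $Z_i(y)=I\{e_i\le y\}-G(y)$. Then
\[
n^{1/2}(\check G-G)=T_{n1}+T_{n2}+V_n,
\]
where
\begin{align*}
T_{n1}(y)&=n^{-1/2}\sumi\{Z_i(y+a_i)-Z_i(y)\},\\
T_{n2}(y)&=n^{-1/2}\sumi\{G(y+a_i)-G(y)-f(y)c_ie_i\},\\
V_n(y)&=n^{-1/2}\sumi\{Z_i(y)+f(y)c_ie_i\}.
\end{align*}

\smallskip\noindent{\it Step 2: $T_{n1}$ is negligible on a grid.}
Let $\mathcal Y=\{j/n: j\in\mathbb Z,\ |j|\le n^2\}\cup\{\pm\infty\}$. For constants $\alpha_i,\alpha_i'$, the variable $I\{e_i\le y+\alpha_i\}-I\{e_i\le y+\alpha_i'\}$ is bounded by one and has second moment $|G(y+\alpha_i)-G(y+\alpha_i')|$. So for any fixed index set $J$, Lemma \ref{lem-max} and (\ref{Glip}) give
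\begin{equation}\label{fixed}
E\max_{y\in\mathcal Y}\Big|\sum_{i\in J}\{Z_i(y+\alpha_i)-Z_i(y+\alpha_i')\}\Big|
\le C\Big\{L\sum_{i\in J}\big(|\alpha_i-\alpha_i'|+n^{-1/2}\big)\Big\}^{1/2}+CL .
\end{equation}
Fix $g$ and let $J=\{i:\pi_i=g\}$. Condition on the labels and on $(e_j)_{j\notin J}$. Then the $a_i$ with $i\in J$ are constants, while the $e_i$ with $i\in J$ are still independent with distribution $G$. Thus (\ref{fixed}) applies conditionally, with $\alpha_i=a_i$ and $\alpha_i'=b_i$.

Take expectations and sum over $g$. Conditioning on the labels shows that $E(a_i-b_i)^2\le C\omega$, and we have $n^{-1/2}\le\omega^{1/2}$. By the Cauchy--Schwarz inequality and (\ref{K}),
\[
E\max_{y\in\mathcal Y}\Big|\sumi\{Z_i(y+a_i)-Z_i(y+b_i)\}\Big|\le C(KLn\omega^{1/2})^{1/2}+CKL=o(n^{1/2}).
\]
Next use (\ref{fixed}) with $J=\{1,\dots,n\}$, $\alpha_i=b_i$ and $\alpha_i'=0$. By (B2) the resulting bound is at most $C(Ln^{3/4})^{1/2}=o(n^{1/2})$. Adding the two bounds gives $\max_{y\in\mathcal Y}|T_{n1}(y)|=o_P(1)$.

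\smallskip\noindent{\it Step 3: $T_{n2}$ is negligible.}
By (a) and (\ref{R}), $\max_i|a_i|=o_P(n^{-1/4})$. By (B3) and the Lipschitz property of $f$, uniformly in $i$ and $y$,
\[
G(y+a_i)-G(y)=F(y+a_i)-F(y)+o_P(n^{-1/2})=f(y)a_i+o_P(n^{-1/2}).
\]
Since $\bar a=\bar b+n^{-1}\sum_jc_je_j-\bar r$, it follows that $T_{n2}(y)=n^{1/2}f(y)(\bar b-\bar r)+o_P(1)$. By (B2) and (\ref{R}), this is $o_P(1)$ uniformly in $y$.

\smallskip\noindent{\it Step 4: $V_n$ converges to $W_\mu$.}
The summands of $V_n$ are independent and centered, with bounded $q$th moments. Since $G\to F$ with bounded $q$th moments and $F$ is continuous, $Ee_1^2\to E\eps^2$ and $E[e_1I\{e_1\le y\}]\to E[\eps I\{\eps\le y\}]$. By (B1), the covariance of $V_n$ therefore tends to (\ref{cov}). Lyapunov's theorem gives convergence of the finite-dimensional distributions.

The process $n^{-1/2}\sum_iZ_i$ is distributed as the uniform empirical process evaluated at $G(y)$. It is asymptotically equicontinuous by Donsker's theorem and $\sup|G-F|\to0$. The rest of $V_n$ is $f(y)$ times an $O_P(1)$ variable, and is asymptotically equicontinuous by (\ref{fcont}). Finite-dimensional convergence and asymptotic equicontinuity imply weak convergence (Van der Vaart and Wellner (1996), Theorems 1.5.4 and 1.5.7).

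\smallskip\noindent{\it Step 5: return to $\hat G$.}
For $y\in\R$, let $y^-$ be the largest point of $\mathcal Y$ that is at most $y-R$, and $y^+$ the smallest that is at least $y+R$. Then
\begin{equation}\label{sandwich}
\check G(y^-)\le\hat G(y)\le\check G(y^+).
\end{equation}
If both points are finite, then $y^+-y^-\le2R+2/n$, and (\ref{Glip}) applies. If one is infinite and $R\le1$, then $[y^-,y^+]$ does not meet $[-n/2,n/2]$, so its $G$-probability is at most $Cn^{-q}$. Hence, uniformly in $y$,
\[
G(y^+)-G(y^-)=o_P(n^{-1/2}),\qquad F(y^+)-F(y^-)=o_P(1).
\]
Steps 2--4 now give, uniformly in $y$,
\[
n^{1/2}\{\check G(y^\pm)-G(y)\}=V_n(y^\pm)+o_P(1)=V_n(y)+o_P(1).
\]
By (\ref{sandwich}), $\sup_y|n^{1/2}(\hat G-G)(y)-V_n(y)|=o_P(1)$, which proves (b).
\end{proof}

We say that a condition holds \emph{in probability} if it holds on events whose probability tends to one, with non-random constants and with non-random null sequences bounding the $o$-terms. Every $o_P(1)$ sequence is bounded in this way.

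\begin{Lemma}\label{lem-closed}
Assume {\rm(B1)} and {\rm(B2)}, and let $G=F$. Then the empirical distribution function $\tilde F$ of the centered residuals $e_i-d_i-(\bar e-\bar d)$ satisfies {\rm(B3)} in probability.
\end{Lemma}

\begin{proof}
Condition (B3) is trivial for $F$, so Lemma \ref{lem-main} applies. By part (a), both $\max_i|d_i|$ and $t=\bar e-\bar d$ are $o_P(n^{-1/4})$. The mean of $\tilde F$ is zero. Its $q$th absolute moment tends to $E|\eps|^q$ in probability, by Minkowski's inequality and the law of large numbers. Finally,
\[
\tilde F(y)-F(y)=(\hat G-F)(y+t)+\{F(y+t)-F(y)\}.
\]
Both terms are uniformly $o_P(1)$. Over intervals of length at most $n^{-1/4}$, the first varies by $o_P(n^{-1/2})$, by the equicontinuity in part (b). The second has derivative at most $C|t|$ in absolute value, so it varies by at most $C|t|n^{-1/4}=o_P(n^{-1/2})$.
\end{proof}

\noindent{\bf Conditioning.}
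Suppose that $A$, $b$ and $G$ are random and satisfy (B1)--(B3) in probability, and that the $e_i$ are conditionally independent with distribution $G$. Pick one outcome from the $n$th good event for each $n$. The lemmas apply to every sequence obtained in this way, so their conclusions hold uniformly over the good events. In particular, the convergence in Lemma \ref{lem-main}(b) holds conditionally, in probability. When $G=F$, the conclusion of Lemma \ref{lem-closed} holds unconditionally.

\subsection{Nonparametric regression}\label{app-np}

Theorem \ref{th-np} uses these assumptions.

\begin{enumerate}[label=(\textbf{A\arabic*})]
\item The covariates are i.i.d.\ on $[0,1]$. On this interval their density $f_X$ is Lipschitz and bounded away from zero, and $m$ is Lipschitz.
\item The errors are i.i.d., independent of the covariates, and have mean zero, a Lipschitz density and a finite sixth moment.
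\item The kernel $k$ is a bounded symmetric density that vanishes outside $[-1,1]$.
\item $nh^4\to0$ and $nh^3/L^4\to\infty$.
\end{enumerate}

NVK assume two continuous derivatives for $f_X$, $m$ and $k$, a positive $f$ with bounded derivative, and a moment of order $\upsilon\ge7$. Their bandwidth is $n^{-1/3+\eta}$ up to a logarithmic factor, with $4/(3+9\upsilon)<\eta<1/12$. These conditions imply (A1)--(A4). Here we read their smoothness assumption on $m$ in the customary way, as including boundedness of the derivatives, which their $O(h^2)$ bias bound presupposes.

\begin{Lemma}\label{lem-design}
Assume {\rm(A1)}, {\rm(A3)} and {\rm(A4)}. With probability tending to one, the weights (\ref{weights}) are well defined and satisfy
\[
\max_{i,j}w_{ij}\le\frac{C}{nh},\qquad\max_jc_j\le C,\qquad\sum_{i,j}|w_{ij}-w_{ji}|\le Cnh .
\]
\end{Lemma}

\begin{proof}
Let $D_i=n^{-1}\sum_jk_h(X_i-X_j)$ and $g_h(x)=Ek_h(x-X_1)$. For $x\in[0,1]$, at least half of the mass of $k_h(x-\cdot)$ lies in $[0,1]$, so $1/C\le g_h(x)\le C$. Also $|g_h-f_X|\le Ch$ on $[h,1-h]$.

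Given $X_i$, the variables $k_h(X_i-X_j)$ with $j\ne i$ are i.i.d.\ with mean $g_h(X_i)$. Their size and their variance are at most $C/h$. The term $j=i$ contributes $O(1/(nh))=o(h)$ to $D_i$. Bernstein's inequality and a union bound give
\[
P\Big(\max_i|D_i-g_h(X_i)|>h\Big)\le2n\exp(-nh^3/C)\to0 .
\]
Outside this event, $1/C\le D_i\le C$ for all $i$. Hence $w_{ij}=k_h(X_i-X_j)/(nD_i)\le C/(nh)$, and by the symmetry of $k$,
\[
c_j\le\frac{D_j}{\min_iD_i}\le C,\qquad w_{ij}-w_{ji}=w_{ij}\,\frac{D_j-D_i}{D_j}.
\]
The rows of $A$ sum to one, so $\sum_j|w_{ij}-w_{ji}|\le C$ for every $i$. If $X_i\in[2h,1-2h]$, this improves to $Ch$, because $|D_i-D_j|\le Ch$ whenever $|X_i-X_j|\le h$. By Chebyshev's inequality, with probability tending to one at most $Cnh$ covariates lie outside $[2h,1-2h]$. Summing over $i$ gives the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-np}]
Work on the event of Lemma \ref{lem-design}, and take $\omega=C/(nh)$ and $q=6$. The two rates in (B1) follow from $nh^3/L^4\to\infty$, and $\sum_jw_{ij}^2\le\omega$. Since $c_j-1=\sum_i(w_{ij}-w_{ji})$, we have $n^{-1}\sum_j|c_j-1|\le Ch$. As the $c_j$ are bounded, (B1) holds with $\mu=1$.

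Next, let $v\in\R^n$ be any vector such that
\begin{equation}\label{v}
|v_i-v_j|\le Ch\qquad\mbox{whenever }|X_i-X_j|\le h .
\end{equation}
The vector $b=Av-v$ has entries $b_i=\sum_jw_{ij}(v_j-v_i)$, so $\max_i|b_i|\le Ch$. Interchanging $i$ and $j$ gives
\[
|\bar b|=\frac1{2n}\Big|\sum_{i,j}(w_{ij}-w_{ji})(v_j-v_i)\Big|\le Ch^2 .
\]
Because $nh^4\to0$, this vector $b$ satisfies (B2).

First condition on the covariates and use (\ref{resid}) with $v_i=m(X_i)$ and $G=F$. Condition (\ref{v}) holds because $m$ is Lipschitz. By Lemma \ref{lem-closed}, $\hat F_{0,n}$ satisfies (B3) in probability. By Lemma \ref{lem-main}(a) and (A4),
\[
\max_i|\hat m(X_i)-m(X_i)|=\max_i|d_i|\le Ch+O_P\big(\{L/(nh)\}^{1/2}\big)=Ch+o_P(h).
\]
So the vector with entries $\hat m(X_i)$ also satisfies (\ref{v}), with a larger constant and with probability tending to one.

Now condition on the data and use (\ref{resid}) with $v_i=\hat m(X_i)$, $e_i=\eps_i^*$ and $G=\hat F_{0,n}$. We have just shown that (B1)--(B3) hold in probability. Since $\hat G=\hat F_{0,n}^*$, Lemma \ref{lem-main}(b) is the assertion of the theorem.
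\end{proof}

\subsection{Linear model}\label{app-lin}

For Theorem \ref{th-lin} we assume the following.

\begin{enumerate}[label=(\textbf{AL\arabic*})]
\item $\max_iw_{ii}=O(1/n)$, $n^{-1}\bX_n^T\bX_n\to\bSigma$ with $\bSigma$ invertible, and $n^{-1}\sum_i\bx_{ni}\to\mathbf m$.
\item The errors are i.i.d.\ with distribution $F$, which has mean zero, a Lipschitz density and a finite absolute moment of some order $q>2$.
\end{enumerate}

The design condition is that of NVK. They assume more about the errors, including a moment of order greater than three.

\begin{proof}[Proof of Theorem \ref{th-lin}]
(i) The matrix $A$ is an orthogonal projection. Hence $|w_{ij}|\le(w_{ii}w_{jj})^{1/2}\le C/n$, $\sum_jw_{ij}^2=w_{ii}$ and $|c_j|\le C$. With $\one=(1,\dots,1)^T$, we have $c=A\one$ and
\[
n^{-1}\sumj c_j^2=\bar c=n^{-1}\one^TA\one\to\mu .
\]
So (B1) holds with $\omega=C/n$. For both the data and the bootstrap, the mean vector lies in the range of $A$, so $b=0$ in (\ref{resid}). By Lemma \ref{lem-closed}, $\hat F_{0,n}$ satisfies (B3) in probability. Now apply Lemma \ref{lem-main}(b) with $G=\hat F_{0,n}$.

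(ii) The mean of the residuals is $t=n^{-1}\sum_j(1-c_j)\eps_{nj}$. Since $n^{-1}\sum_j(1-c_j)^2\to1-\mu$, Lyapunov's theorem shows that $n^{1/2}t$ converges in distribution to $N(0,(1-\mu)E\eps^2)$.

Let $G$ be the distribution function of the centered residuals. The uncentered bootstrap draws the errors $e_i+t$ with $e_i\sim G$, and its residual vector is
\[
e+t\one-A(e+t\one)=e-(b+Ae)+t(1-\bar c)\one,\qquad b=t(c-\bar c\one).
\]
This $b$ satisfies (B2) in probability. The bootstrap process at $y$ equals
\[
n^{1/2}(\hat G-G)(y-t+t\bar c)+n^{1/2}\{G(y-t+t\bar c)-G(y-t)\}.
\]
By Lemma \ref{lem-main}(b), including the equicontinuity, the first term converges conditionally to $W_\mu$, in probability. The second term depends only on the data. By (B3) it equals $f(y)\mu n^{1/2}t+o_P(1)$, uniformly in $y$.

The factor $\mu n^{1/2}t$ is asymptotically normal with mean zero and variance $\mu^2(1-\mu)E\eps^2$. It is therefore negligible if $\mu\in\{0,1\}$. Otherwise, at any $y$ with $f(y)>0$, the conditional law is asymptotically that of $W_\mu(y)$ translated by a non-degenerate random amount, and the conclusion of (i) fails.
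\end{proof}

\section*{References}

\bib Akritas, M.G. and Van Keilegom, I. (2001). Non-parametric estimation of the residual distribution. {\it Scand. J. Statist.} {\bf 28}, 549--567.

\bib Beran, R. (1984). Bootstrap methods in statistics. {\it Jahresber. Deutsch. Math.-Verein.} {\bf 86}, 14--30.

\bib Bickel, P.J. (1982). On adaptive estimation. {\it Ann. Statist.} {\bf 10}, 647--671.

\bib Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\it Ann. Statist.} {\bf 9}, 1196--1217.

\bib Chen, G. and Lockhart, R.A. (2001). Weak convergence of the empirical process of residuals in linear models with many parameters. {\it Ann. Statist.} {\bf 29}, 748--762.

\bib Chen, Q., Syrgkanis, V. and Austern, M. (2022). Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.

\bib Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. {\it Econom. J.} {\bf 21}, C1--C68.

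\bib Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. {\it Probab. Theory Related Fields} {\bf 162}, 47--70.

\bib Durbin, J. (1973). Weak convergence of the sample distribution function when parameters are estimated. {\it Ann. Statist.} {\bf 1}, 279--290.

\bib Koul, H.L. (2002). {\it Weighted Empirical Processes in Dynamic Nonlinear Models}, 2nd ed. Springer, New York.

\bib Koul, H.L. and Lahiri, S.N. (1994). On bootstrapping M-estimated residual processes in multiple linear regression models. {\it J. Multivariate Anal.} {\bf 49}, 255--265.

\bib Mammen, E. (1996). Empirical process of residuals for high-dimensional linear models. {\it Ann. Statist.} {\bf 24}, 307--335.

\bib Neumeyer, N. (2009). Smooth residual bootstrap for empirical processes of non-parametric regression residuals. {\it Scand. J. Statist.} {\bf 36}, 204--228.

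\bib Neumeyer, N. and Van Keilegom, I. (2019). Bootstrap of residual processes in regression: to smooth or not to smooth? {\it Biometrika} {\bf 106}, 385--400. Preprint (2017): arXiv:1712.02685.

\bib Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. {\it Ann. Statist.} {\bf 14}, 1139--1151.

\bib Van der Vaart, A.W. and Wellner, J.A. (1996). {\it Weak Convergence and Empirical Processes}. Springer, New York.

\end{document}
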